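\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Or}{\mathbf\Delta}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\operatorname*{colim}}

\title{\textsc{Local Criteria for Fibrations of Higher Categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which shapes detect fibrations of higher categories. A class of $(\infty,\infty)$-categories detects fibrations if and only if every whiskering of one cell by another is a retract of one of its members. This sharpens the characterizations of Gepner and Heine. Over an $(\infty,n)$-category a single oriented simplex suffices, and its least possible dimension is $n+1$. We also prove a Conduch\'e theorem characterizing the exponentiable functors of $(\infty,n)$-categories for all $n\le\infty$, and we find the shapes that detect them. For $n\geq2$ we show that exponentiable functors have no classifying object, in contrast with the theorem of Ayala and Francis for $n=1$.
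\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Recognizing fibrations}
Being a fibration is a local property. A continuous map is a Serre fibration as soon as its base change to every disk is one. In category theory disks are not enough, because lifts which are universal over single arrows need not compose. One more shape repairs this: a functor is a cocartesian fibration if and only if its base change to every triangle $[2]$ is one \cite[2.4.2.8]{HTT}. This paper finds the shapes which play the role of the triangle for $\infty$-categories.\footnote{As in \cite{GH1}, an $n$-category means an $(\infty,n)$-category, for $0\le n\le\infty$.}

Gepner and Heine \cite[Theorem 1.7.1]{GH1} describe fibrations of $\infty$-categories in three ways: by lifting cells, by lifting both oriented and antioriented simplices, and by recursion on morphism $\infty$-categories. Each description involves a universal property over the entire base. They also show that one may test after base change to all objects of $\Theta$, to all oriented simplices $\Or^N$, or to all oriented cubes \cite[Corollary 3.3.8]{GH1}. These three families are dense in $\infty\Cat$. We show that what matters is only which pairs of composable cells a family contains as retracts.

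\subsection{Composites and whiskerings}
For $k\ge0$ and $a,b\geq 1$ the \emph{composite}
\[
W^k_{a,b}:=S^k(\D^a\vee\D^b)\simeq \D^{k+a}\amalg_{\D^k}\D^{k+b}
\]
is the free $\infty$-category on a $(k+a)$-cell followed, along a $k$-cell, by a $(k+b)$-cell. It has dimension $k+\max(a,b)$. We call it a \emph{whiskering} if $a=1$ or $b=1$. The triangle $[2]$ is $W^0_{1,1}$.

Given $p:Y\to X$ and $T\to X$, write $Y_T:=T\times_XY$. We say that $p$ is \emph{flat over} a composite $W=W^k_{a,b}\to X$ if the functor
\[
Y_{\D^{k+a}}\amalg_{Y_{\D^k}}Y_{\D^{k+b}}\longrightarrow Y_W
\]
is an equivalence.

\subsection{Exponentiable functors}
A functor $p:Y\to X$ is \emph{exponentiable} if base change along $p$ has a right adjoint, that is, if $T\mapsto Y_T$ preserves colimits. In the sequel \cite{GH2}, Gepner and Heine prove that $p$ is a fibration if and only if it is exponentiable and is a fibration over every disk. This raises the problem of recognizing exponentiable functors.

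For $1$-categories they are the functors which are flat over every triangle. Ayala and Francis show that these are classified by a flagged category of correspondences. They ask for the $n$-categorical counterparts of exponentiable functors, and whether those are classified by flagged $n$-categories \cite[\S0.3]{AF}. We answer both questions for exponentiability in the sense just defined. We do not treat lax variants.

\subsection{Main results}
We say \emph{fibration} for an anticocartesian fibration in the sense of \cite[\S3.2]{GH1}. Cartesian, cocartesian and anticartesian fibrations are obtained by dualities. Dualities permute the whiskerings, so our results apply to all of them.

\begin{theorem}[Theorems \ref{local}, \ref{cellwise}, \ref{flatfib} and Corollary \ref{simplex}]\label{A}
For a functor $p:Y\to X$ of $\infty$-categories the following are equivalent.
\begin{enumerate}
\item The functor $p$ is a fibration.
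\item For every whiskering $W\to X$, the functor $Y_W\to W$ is a fibration.
\item Every cell of positive dimension has, for each lift of its source, a locally universal lift, and locally universal cells are closed under whiskering and composition.
\item The functor $p$ is a fibration over every disk and is flat over every whiskering.
\end{enumerate}
If $X$ is an $n$-category with $1\le n<\infty$, they are also equivalent to:
\begin{enumerate}
\item[5.] For every $\Or^{n+1}\to X$, the functor $Y_{\Or^{n+1}}\to\Or^{n+1}$ is a fibration.
\end{enumerate}
\end{theorem}

In (3), a cell is locally universal if it has the cocartesian property over its own image (Definition \ref{univ}). Condition (4) improves the theorem of \cite{GH2}, since flatness over whiskerings is strictly weaker than exponentiability (Remark \ref{weaker}).

Conditions (2) and (5) are optimal. We prove this also for the $\ell$-fibrations of \cite{GH1}, where only cells of dimension at most $\ell$ are lifted. Say that a class $\T$ of $\infty$-categories \emph{detects} a property \emph{over $n$-categories} if a functor $Y\to X$ to an $n$-category has the property whenever $Y_T\to T$ has it for all $T\to X$ with $T\in\T$.

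\begin{theorem}[Theorem \ref{testfib} and Corollary \ref{simplex}]
Let $1\le \ell,n\le\infty$. A class $\T$ detects $\ell$-fibrations over $n$-categories if and only if every whiskering $W^k_{a,b}$ of dimension at most $n$ with $k+a\le\ell$ is a retract of a member of $\T$. For finite $n$, the oriented simplex $\Or^N$ detects them if and only if $N\ge n+1$.
\end{theorem}

For exponentiable functors, general composites take the place of whiskerings.

\begin{theorem}[Theorems \ref{conduche} and \ref{testexp}]
A functor of $\infty$-categories is exponentiable if and only if it is flat over every composite, and this is equivalent to a coend formula for its iterated morphism $\infty$-categories. A class $\T$ detects exponentiability over $n$-categories if and only if every composite of dimension at most $n$ is a retract of a member of $\T$. For finite $n$, the simplex $\Or^N$ does so if and only if $N\geq 2n$.
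\end{theorem}

\begin{theorem}[Theorem \ref{glue} and Corollary \ref{noclass}]
Exponentiable functors over the two disks of a composite $W$ can always be glued to an exponentiable functor over $W$ if and only if $W$ is a whiskering. Consequently, for $n\ge2$, no flagged $\infty$-category classifies the exponentiable functors of $n$-categories.
\end{theorem}

\subsection{Relation to other work}
Fibrations of higher categories were developed by Nuiten \cite{Nui}, Loubaton \cite{Lou} and Gepner--Heine \cite{GH1,GH2}. The closest precursors of Theorem \ref{A} are \cite[Proposition 3.3.7]{GH1}, whose fiberwise argument we reuse for condition (3), and the theorem of \cite{GH2} quoted above, which we use for condition (4). For $1$-categories, Theorem \ref{A} is due to Lurie \cite{HTT} and Ayala--Francis \cite{AF}. Retractions of cubes and of oriented simplices onto objects of $\Theta$ are due to Campion \cite{Cam} and Gepner--Heine \cite[\S2.7]{GH3}. We write such retractions out in order to control their dimensions.

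Exponentiable functors of ordinary categories were characterized by Giraud \cite{Gir} and Conduch\'e \cite{Con}. The homotopical $1$-categorical case is in \cite[\S B.3]{HA} and \cite{AF}. There are analogues for quantaloid-enriched categories \cite{CHS} and for algebraic patterns \cite{BLR}. In higher dimensions several sufficient conditions are known. Functors to disks are exponentiable, as in the axioms of Barwick--Schommer-Pries \cite{BS}. So are discrete Conduch\'e functors \cite{Gue,Lou} and fibrations \cite{Lou,AHM,GH2}. We are not aware of an earlier necessary and sufficient criterion for $(\infty,n)$-categories with $n\ge2$.

\subsection{Notation and terminology}
\begin{enumerate}
\item We write $\D^m$ for the $m$-disk, $S$ for the categorical suspension, and $\vee$ for the wedge of bipointed $\infty$-categories.
\item We write $X(x,y)$ for the morphism $\infty$-category and $p_{x,y}:Y(x,y)\to X(px,py)$ for the functor induced by $p$.
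\item The \emph{morphism functors of depth $k$} of $p$ are $p$ itself if $k=0$, and otherwise the functors $q_{x,y}$ with $q$ of depth $k-1$.
\item A subscript denotes base change. In particular $Y_c$ is the fiber over an object $c$.
\item As in \cite{GH1,GH2}, $\infty$-categories are not required to be univalent. We prove all results for univalent $\infty$-categories at the same time, with one exception: Theorem \ref{flatfib}, which is condition (4) above, quotes \cite{GH2} and is asserted in the setting of that paper.
\end{enumerate}

\section{Higher categories}

\subsection{$\infty$-Categories}
Let $\V$ denote $\infty\Cat$, in either setting. We use the following standard facts; see \cite{Rez,GHau} and \cite[\S2]{GH1}.

The category $\V$ is the localization of presheaves on $\Theta$ at the spine inclusions and, in the univalent setting, at the maps $S^kJ\to\D^k$, where $J$ is the free isomorphism. The localization preserves finite products, and $\V$ is presentable and cartesian closed. The disks generate $\V$ under colimits and detect equivalences. The subcategories $n\Cat$ are closed under limits and colimits. The classifying space functor $\tau_0$ preserves colimits and finite products. Gaunt strict $\infty$-categories, those whose only invertible cells are identities, form a full subcategory closed under limits.

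Let $\V\text{-}\Cat$ be the category of not necessarily univalent $\V$-enriched categories. Then $\V=\V\text{-}\Cat$ in the non-univalent setting. In the univalent setting $\V$ is reflective in $\V\text{-}\Cat$, and the unit of the reflection is fully faithful and surjective on objects. In both settings, the morphism objects of a colimit in $\V$ can therefore be computed in $\V\text{-}\Cat$.

\begin{remark}\label{shapes}
If $a\le a'$ and $b\le b'$, then $W^k_{a,b}$ is a retract of $W^k_{a',b'}$. The disk $\D^m$ is a retract of $W^0_{1,m}$ for $m\geq 1$.

Let $X$ be an $n$-category with $1\le n<\infty$. If $k<n$, every functor $W^k_{a,b}\to X$ factors through $W^k_{\min(a,n-k),\min(b,n-k)}$. If $k\ge n$, it factors through $\D^n$ and hence through $W^0_{1,n}$.
\end{remark}

\subsection{Collages}
Let $C$ be a $\V$-category, $P$ a covariant and $Q$ a contravariant $C$-module. Their tensor product, or coend, is the realization
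\[
Q\otimes_CP=\Big|\,[m]\mapsto\colim_{y_0,\dots,y_m}Q(y_m)\times C(y_{m-1},y_m)\times\dots\times C(y_0,y_1)\times P(y_0)\,\Big|,
\]
where the $y_i$ range over the space of objects. It preserves colimits in $P$ and in $Q$, and $Q\otimes_CC(y,-)\simeq Q(y)$.

A \emph{graph} $G$ is a space of objects together with objects $G(x,y)\in\V$, functorial in $x$ and $y$. Graphs on a fixed space have the product $(H\otimes G)(x,z)=\colim_yH(y,z)\times G(x,y)$. The forgetful functor $U$ from $\V$-categories to graphs has a left adjoint $LG=\coprod_mG^{\otimes m}$. Every $\V$-category $C$ is the realization of its \emph{standard resolution} $(LU)^{\bullet+1}C$. Realizations with constant space of objects are computed on morphism objects \cite{GHau,Hin}.

A \emph{collage} is a $\V$-category or graph $G$ over $\D^1$. Its \emph{ends} are the fibers $G_0$ and $G_1$. Its \emph{mixed part} $G_{01}$ consists of the $G(x,y)$ with $x\in G_0$ and $y\in G_1$. The formula for $L$ gives
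\begin{equation}\label{free}
(LG)_i\simeq L(G_i),\qquad (LG)_{01}\simeq LG_1\otimes G_{01}\otimes LG_0 .
\end{equation}
The next two lemmas are of a familiar kind; compare the treatment of correspondences in \cite{AF,Hin}.

\begin{lemma}\label{push}
Let $P$ be a $\V$-category over $\D^1$ and $F:P_1\to C$ a $\V$-functor. The pushout $P'=P\amalg_{P_1}C$ in $\V\text{-}\Cat$ is a collage with ends $P_0$ and $C$. For $x\in P_0$ and $z\in C$, composition induces an equivalence
\[
C(F-,z)\otimes_{P_1}P(x,-)\simeq P'(x,z).
\]
\end{lemma}

\begin{proof}
Apply the standard resolution to the span $P\leftarrow P_1\to C$. Realizations commute with pushouts, and they commute with the tensor product because $\Delta^{\mathrm{op}}$ is sifted. So we may assume that the span is the image under $L$ of a span of graphs $G\leftarrow G_1\to H$.

Then $P'=LG'$, where $G'=G\amalg_{G_1}H$ has ends $G_0$ and $H$ and mixed part $G'(x,z)=\colim_{y\in F^{-1}(z)}G(x,y)$. By \eqref{free}, the ends of $P'$ are as claimed and
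\[
P'(x,z)\simeq\colim_{y}\,LH(Fy,z)\times(G_{01}\otimes LG_0)(x,y).
\]
Again by \eqref{free}, $P(x,-)$ is the free $P_1$-module on $(G_{01}\otimes LG_0)(x,-)$. Hence the tensor product has the same value.
\end{proof}

\begin{lemma}\label{ends}
Let $(P^i)$ be a diagram of $\V$-categories over $\D^1$, indexed by a weakly contractible category, whose ends form constant diagrams. Its colimit in $\V\text{-}\Cat$ has the same ends, and has mixed part $\colim_iP^i(x,y)$.
\end{lemma}

\begin{proof}
Each stage of the standard resolution has the form $(LG^i)$, where the graphs $G^i$ have constant ends. Its colimit is $L(\colim_iG^i)$, and $\colim_iG^i$ is computed pointwise. Since \eqref{free} preserves colimits in $G_{01}$, the lemma holds at each stage. Now pass to realizations.
\end{proof}

\subsection{Composites and oriented simplices}

\begin{proposition}\label{retract}
If $N\ge k+a+b$, then $W^k_{a,b}$ is a retract of $\Or^N$. If $W^0_{a,b}$ is a retract of $\Or^N$, then $N\geq a+b$.
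\end{proposition}

\begin{proof}
We use Steiner's augmented directed complexes \cite{Ste}. The oriented simplex $\Or^N$ is associated with the normalized chain complex $C_N$ of $\Delta^N$. The objects of $\Theta$ are associated with the complexes built from $C_0$ by suspensions and wedges. Other orientation conventions differ by a duality, which at most exchanges $a$ and $b$. It suffices to construct two retractions, by chain maps that preserve augmentations, positive chains and endpoints.

First, $C_a\vee C_b\subset C_{a+b}$ has the retraction $\min(-,a)_*+\max(-,a)_*-(\mathrm{const}_a)_*$. This map fixes the vertices, and in positive degrees it is a sum of two positive maps.

Second, $SC_N$ is a retract of $C_{N+1}$. The retraction sends $[\sigma,N+1]$ to $S\sigma$ and the vertex $N+1$ to $1$. It sends the other vertices to $0$ and kills the other simplices. Its section sends $0$ and $1$ to the vertices $0$ and $N+1$, and sends $S\sigma$ to $[\sigma,N+1]+h\sigma$. Here, for $\sigma=[\tau,v]$ with $u$ the last vertex of $\tau$,
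\[
h\sigma=\sum_{j=u+2}^{v}[\tau,j-1,j],
\]
and $u=-1$ if $\tau$ is empty. For a vertex we have $dh[v]=[v]-[0]$. If $\sigma$ has dimension $r\geq1$, telescoping gives
\[
dh\sigma-(-1)^r\sigma=\sum_{j=u+2}^v[d\tau,j-1,j]-(-1)^r[\tau,u+1]=h\,d\sigma,
\]
where $d\tau$ is the empty simplex if $r=1$. These identities say that the section is a chain map.

Iterating the second retraction exhibits $\D^a$ as a bipointed retract of $\Or^a$. The first then exhibits $\D^a\vee\D^b$ as a retract of $\Or^{a+b}$. Applying the second $k$ more times proves the first claim.

For the second claim, let the section send the three objects to $i_0<i_1<i_2$. Then $\D^{a-1}$ is a retract of $\Or^N(i_0,i_1)$, which is an $(i_1-i_0-1)$-category. So $i_1-i_0\ge a$, and likewise $i_2-i_1\ge b$.
\end{proof}

\section{Fibrations of $\infty$-categories}

\subsection{Universal cells}

\begin{definition}\label{univ}
Let $p:Y\to X$ be a functor and $j\ge1$. A $j$-cell of $Y$ is a $1$-cell $e:x\to y$ of $Y'$ for some morphism functor $q:Y'\to X'$ of depth $j-1$. We call it \emph{universal} if
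\begin{equation}\label{cocart}
e^*:Y'(y,z)\longrightarrow Y'(x,z)\times_{X'(qx,qz)}X'(qy,qz)
\end{equation}
is an equivalence for all $z\in Y'$. We call it \emph{locally universal} if $Y'_{qy}(y,z)\to Y'(x,z)_{qe}$ is an equivalence for all $z\in Y'_{qy}$.
\end{definition}

To \emph{whisker} a $j$-cell is to compose it, on either side, with an $i$-cell along an $(i-1)$-cell, where $1\le i<j$. In \cite[\S3.2]{GH1} a $j$-cell is called \emph{cocartesian} if whiskering it successively by arbitrary $1$-cells, $2$-cells, \dots, $(j-1)$-cells always gives a universal cell. The functor $p$ is an \emph{$\ell$-fibration} if, for $1\le j\le\ell$, every $j$-cell of $X$ has a cocartesian lift with any prescribed lift of its source. A fibration is an $\infty$-fibration.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Universal cells are locally universal. A cell of $Y_T$ is locally universal if and only if its image in $Y$ is, and it is universal if its image is.
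\item The functor $p$ is an $\ell$-fibration if and only if the following hold for $1\le j\le\ell$:
\begin{itemize}
\item[(F1)] every $j$-cell has a universal lift with any prescribed lift of its source;
\item[(F2)] universal $j$-cells are closed under whiskering.
\end{itemize}
In that case the locally universal, universal and cocartesian $j$-cells coincide for $j\le\ell$.
\item Base changes of $\ell$-fibrations are $\ell$-fibrations, and their morphism functors of depth one are $(\ell-1)$-fibrations. Every functor to $\D^0$ is a fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because morphism $\infty$-categories commute with pullbacks.

Two locally universal cells with the same source and image corepresent the same module. By the Yoneda lemma they differ by an invertible cell, and this relation is preserved by whiskering. Hence in an $\ell$-fibration every locally universal $j$-cell with $j\le \ell$ is cocartesian, which gives (F1) and (F2). Conversely, (F2) implies that universal cells are cocartesian. This proves (2).

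Part (3) follows from (1) and (2), together with the fact that the universal cells over $\D^0$ are the invertible ones.
\end{proof}

\subsection{Locality over whiskerings}

\begin{theorem}\label{local}
Let $1\le\ell\le\infty$. A functor $p:Y\to X$ is an $\ell$-fibration if and only if $Y_W\to W$ is an $\ell$-fibration for every whiskering $W=W^k_{a,b}\to X$ with $k+a\le\ell$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{basic}(3). For sufficiency, note that a functor $W^k_{a,b}\to X(px,py)$ determines a functor $W^{k+1}_{a,b}\to X$. So each $p_{x,y}$ satisfies the hypothesis for $\ell-1$. It is therefore enough to prove the two claims below. Applied to all morphism functors of depth less than $\ell$, they give (F1) and (F2).

\emph{Every $1$-cell has a locally universal lift with prescribed source, and such lifts are universal.} Existence follows by base change to $\D^1$, which is a retract of $W^0_{1,1}$. Let $e:x\to y$ be locally universal and let $z\in Y$. The map \eqref{cocart} lies over $X(py,pz)$. Since disks detect equivalences, it suffices to show that it becomes an equivalence after base change along each cell $\beta:\D^m\to X(py,pz)$.

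The pair $(pe,\beta)$ defines a functor $W=W^0_{1,m+1}\to X$. The base change of \eqref{cocart} along $\beta$ is the map \eqref{cocart} for $e$ and $z$ in $Y_W\to W$. In that $\ell$-fibration $e$ is locally universal, hence universal. So the map is an equivalence.

\emph{For $2\le j\le\ell$, locally universal $j$-cells are closed under whiskering by $1$-cells.} A $j$-cell and a composable $1$-cell define a functor $W\to Y$, where $W$ is $W^0_{1,j}$ or $W^0_{j,1}$. They thus lift to $Y_W$. The claim holds in the $\ell$-fibration $Y_W\to W$, and by Lemma \ref{basic}(1) it transfers back to $Y$.
\end{proof}

\begin{theorem}\label{cellwise}
A functor $p:Y\to X$ is a fibration if and only if the following hold for all $j\geq1$. Every $j$-cell has a locally universal lift with any prescribed lift of its source, and locally universal $j$-cells are closed under whiskering and under composition along $(j-1)$-cells.
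\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{basic}, since universal cells compose. The conditions are inherited by base changes and morphism functors. By Theorem \ref{local} we may assume that $X$ is a $d$-category with $d<\infty$, and we induct on $d$. If $d=0$, every whiskering in $X$ factors through an object, and Theorem \ref{local} applies.

If $d>0$, the functors $p_{x,y}$ are fibrations by induction. It remains to show that a locally universal $1$-cell $e:x\to y$ is universal. By closure under whiskering, \eqref{cocart} is a map of fibrations over $X(py,pz)$ which preserves cocartesian cells. Such a map is an equivalence if it is one on the fiber over every object \cite[Corollary 3.3.3]{GH1}. Given $g:py\to pz$, choose a locally universal lift $e':y\to y'$ and consider
\[
Y_{pz}(y',z)\longrightarrow Y(y,z)_g\longrightarrow Y(x,z)_{g\circ pe}.
\]
The first map and the composite are equivalences, because $e'$ and $e'e$ are locally universal. Hence so is the second map.
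\end{proof}

\subsection{Test classes for fibrations}
For each whiskering we construct a functor which fails to be a fibration only over that whiskering.

\begin{proposition}\label{badfib}
Let $W=W^k_{a,b}$ be a whiskering of dimension $n$. There is a gaunt $n$-category $E$ and a functor $E\to W$ with the following properties.
\begin{enumerate}
\item It is not a $(k+a)$-fibration.
\item If $T\to W$ has no section, then $E_T\to T$ is a fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be the first and second generating cells of $W$, and let $\omega$ be their composite. Regard all cells of $W$ as possibly degenerate $n$-cells. Put $\varphi(\omega)=-1$, and $\varphi(w)=0$ for $w\ne\omega$.

For $i\neq k$, every composite along an $i$-cell in $W$ has a unit as one factor. For $i<k$ this holds because $W$ is a $k$-fold suspension. For $i>k$ it holds because the nonempty morphism $\infty$-categories of $\D^a\vee\D^b$ are disks. Along $k$-cells, $\omega$ composes only with units, and its only factorization without a unit is the one into $\alpha$ and $\beta$. Thus $\varphi$ is additive under all compositions, with the single exception
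\[
\varphi(\omega)=-1<0=\varphi(\alpha)+\varphi(\beta).
\]

For a commutative monoid $M$, let $B^nM$ be the strict $n$-category with one cell in each dimension below $n$ and with $M$ as its set of $n$-cells. Let $E\subset W\times B^n\mathbb Z$ consist of all cells of dimension less than $n$, together with the $n$-cells $(w,t)$ such that $t\ge\varphi(w)$. This is a subcategory because $\varphi$ is subadditive. It is gaunt because $W$ is gaunt and $t\geq0$ whenever $w$ is degenerate. An $n$-cell $(w,t)$ is locally universal exactly when $t=\varphi(w)$.

(1): Suppose $a=1$, and pass to the morphism functor of depth $k$ with target $\D^1\vee\D^b$. The cell $(\omega,-1)$ does not factor through any lift of $\alpha$. So $\alpha$ has no universal lift, and (F1) fails in dimension $k+1$.

Suppose $a>1$, so that $b=1$ and $n=k+a$. Then $(\alpha,0)$ is locally universal, but its whiskering $(\omega,0)$ by $\beta$ is not. By Lemma \ref{basic}(2), $E\to W$ is not an $n$-fibration.

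(2): If $T\to W$ has no section, neither does any $W'\to T\to W$. By Theorem \ref{local} we may therefore assume that $T$ is a whiskering, and in particular strict. Write $u:T\to W$ for the given functor.

Suppose $\varphi u$ is not additive on the $n$-cells of $T$. Then two cells of $T$, composable along a $k$-cell, map to $\alpha$ and $\beta$. Their sources of dimensions $k+a$ and $k+b$ define a section of $u$, a contradiction. So $\varphi u$ is additive. Since $u$ sends cells of dimension greater than $n$ to identities, $\varphi u$ defines a functor $T\to B^n\mathbb Z$. The shear $(w,t)\mapsto(w,t-\varphi(uw))$ then identifies $E_T$ with $T\times B^n\mathbb N$ over $T$. This is a fibration by Lemma \ref{basic}(3).
\end{proof}

\begin{theorem}\label{testfib}
Let $1\le\ell,n\le\infty$. A class $\T$ detects $\ell$-fibrations over $n$-categories if and only if every whiskering $W^k_{a,b}$ of dimension at most $n$ with $k+a\le\ell$ is a retract of a member of $\T$.
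\end{theorem}

\begin{proof}
Assume the retract condition, and let $X$ be an $n$-category. By Remark \ref{shapes}, every whiskering $W^k_{a,b}\to X$ with $k+a\le\ell$ factors through a member of $\T$. Now apply Theorem \ref{local}.

Conversely, suppose one of the listed whiskerings $W$ is not a retract of a member of $\T$. Then no functor $T\to W$ with $T\in\T$ has a section. The functor $E\to W$ of Proposition \ref{badfib} passes every test in $\T$ and is not an $\ell$-fibration.
\end{proof}

\begin{corollary}\label{simplex}
Let $1\le n<\infty$.
\begin{enumerate}
\item The simplex $\Or^N$ detects $\ell$-fibrations over $n$-categories if and only if $N\ge n+1$.
\item The $2n-1$ whiskerings of dimension $n$ detect fibrations over $n$-categories, and none of them can be omitted.
\end{enumerate}
\end{corollary}

\begin{proof}
A whiskering of dimension at most $n$ has $k+a+b\le n+1$, and $W^0_{1,n}$ occurs in Theorem \ref{testfib} for every $\ell$. So (1) follows from Proposition \ref{retract}.

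In (2), sufficiency follows from Remark \ref{shapes}. Suppose one whiskering $W^k_{a,b}$ is a retract of another, $W^{k'}_{a',b'}$. Then the latter contains two non-units composable along a $k$-cell, so $k=k'$. These two cells lie in its first and second disk respectively, so $a\le a'$ and $b\le b'$. Hence no $n$-dimensional whiskering is a retract of a different one.
\end{proof}

\section{Exponentiable functors}

\subsection{The Conduch\'e criterion}

\begin{lemma}\label{spine}
A functor $p:Y\to X$ is exponentiable if and only if $\colim_iY_{D_i}\to Y_\theta$ is an equivalence for every $\theta\to X$ with $\theta\in\Theta$. Here $(D_i)$ is the zigzag of disks forming the spine of $\theta$.
\end{lemma}

\begin{proof}
Necessity is clear. For a presheaf $F$ on $\Theta$ over $X$, let $\Phi(F)\in\V$ be the localization of $F\times_XY$. The functor $\Phi$ preserves colimits, and by hypothesis it inverts the spine inclusions over $X$.

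In the univalent setting it also inverts the maps $S^kJ\to\D^k$ over $X$. Indeed, we claim that $Z\times_{\D^k}S^kJ\to Z$ is a local equivalence for every $Z\to\D^k$ in $\V$. For $k=0$ this holds because the localization preserves products. For $k>0$ the map is an equivalence on objects. On each morphism $\infty$-category it is either an equivalence or a map of the same form for $k-1$. The claim follows by induction.

Hence $\Phi$ descends to a colimit-preserving functor on $\V_{/X}$, and this functor is $T\mapsto Y_T$.
\end{proof}

\begin{notation}
Let $q:Y'\to X'$ be a morphism functor of $p$, of any depth. Let $x,z\in Y'$ and $c\in X'$ be objects, and let $\alpha:A\to X'(qx,c)$ and $\beta:B\to X'(c,qz)$ be functors. Composition in $X'$ gives a functor $B\times A\to X'(qx,qz)$, and composition in $Y'$ gives
\[
\mu_{\alpha,\beta}:\ Y'(-,z)_B\otimes_{Y'_c}Y'(x,-)_A\longrightarrow Y'(x,z)_{B\times A}.
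\]
We call $\mu_{\alpha,\beta}$ \emph{trivial} if $\alpha$ or $\beta$ is constant at the identity of $c$. A trivial $\mu_{\alpha,\beta}$ is an equivalence. For instance, if $\alpha$ is constant at $\id_c$, then $Y'(x,-)_A\simeq A\times Y'_c(x,-)$, and both sides are $Y'(x,z)_B\times A$.
\end{notation}

\begin{lemma}\label{mu}
\begin{enumerate}
\item Let $T=S(A)\vee\theta\to X$ with $\theta\in\Theta$. Let $0$ be the first object of $T$ and $1$ the wedge point. The functor $Y_{S(A)}\amalg_{Y_1}Y_\theta\to Y_T$ is an equivalence if and only if $\mu_{\alpha,\beta}$ is an equivalence for all $x$ over $0$ and all $z$ over any object $j$ of $\theta$. Here $q=p$, $B=\theta(1,j)$, and $\alpha,\beta$ are induced by $T\to X$.
\item The functor $p$ is flat over $W^k_{a,b}\to X$ if and only if the associated maps $\mu_{\alpha,\beta}$ are equivalences. Here $A=\D^{a-1}$ and $B=\D^{b-1}$ are given by the two cells, and $q$, of depth $k$, $x$ and $z$ range over all lifts of the corresponding data in $X$.
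\end{enumerate}
\end{lemma}

\begin{proof}
(1): Form the pushout in $\V\text{-}\Cat$. By Lemma \ref{push}, the comparison with $Y_T$ is an equivalence on objects and on both ends. On the mixed part it is $\mu_{\alpha,\beta}$, since $T(0,j)=\theta(1,j)\times A$.

(2): For $k=0$ this is (1). For $k>0$, the four terms of the pushout square are collages with the same ends. By Lemma \ref{ends}, $p$ is flat over $W^k_{a,b}$ if and only if $p_{x,z}$ is flat over $W^{k-1}_{a,b}$ for all $x$ and $z$ over the two objects. Now induct on $k$.
\end{proof}

\begin{theorem}\label{conduche}
For a functor $p:Y\to X$ of $\infty$-categories the following are equivalent.
\begin{enumerate}
\item The functor $p$ is exponentiable.
\item The functor $p$ is flat over every composite.
\item For every morphism functor of $p$, the map $\mu_{\alpha,\beta}$ is an equivalence whenever $A$ and $B$ are disks.
\end{enumerate}
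\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by Lemma \ref{mu}.

Assume (3). This condition is inherited by base changes and morphism functors. Lemma \ref{spine} involves only base changes to objects of $\Theta$. So we may assume that $X$ is a $d$-category with $d<\infty$, and we induct on $d$.

If $d=0$, every $\theta\to X$ factors through an object $c$. Then $Y_\theta=\theta\times Y_c$, and the condition of Lemma \ref{spine} holds because $\V$ is cartesian closed.

Let $d>0$. By induction all the functors $p_{x,y}$ are exponentiable. So for $q=p$ both sides of $\mu_{\alpha,\beta}$ preserve colimits in $A$ and in $B$ separately. Since disks generate $\V$ under colimits, $\mu_{\alpha,\beta}$ is an equivalence for arbitrary $A$ and $B$.

Now let $\theta=S\theta_1\vee\dots\vee S\theta_r\to X$. Lemma \ref{mu}(1) and induction on $r$ give
\[
Y_\theta\simeq Y_{S\theta_1}\amalg_{Y_1}\dots\amalg_{Y_{r-1}}Y_{S\theta_r}.
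\]
If $(D_i)$ is the spine of $\theta_m$, then $\colim_iY(x,y)_{D_i}\simeq Y(x,y)_{\theta_m}$, because $p_{x,y}$ is exponentiable. Lemma \ref{ends} gives $\colim_iY_{SD_i}\simeq Y_{S\theta_m}$. The spine of $\theta$ is obtained by gluing the suspended spines of the $\theta_m$ along objects. So the condition of Lemma \ref{spine} holds.
\end{proof}

\begin{corollary}\label{disks}
\begin{enumerate}
\item A functor $Y\to S(A)$ is exponentiable if and only if $Y(x,z)\to A$ is exponentiable for all $x$ over $0$ and $z$ over $1$. In particular, every functor to a disk is exponentiable.
\item Let $A$ and $B$ be disks and suppose that $\mu_{\alpha,\beta}$ is an equivalence. Then $\mu_{\alpha u,\beta v}$ is an equivalence for all $u:A'\to A$ and $v:B'\to B$.
\item A functor to an $n$-category is exponentiable as soon as it is flat over all composites of dimension at most $n$. Hence a functor of $n$-categories is exponentiable in $n\Cat$ if and only if it is exponentiable in $\infty\Cat$.
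\end{enumerate}
\end{corollary}

\begin{proof}
(1): Over $S(A)$ every $\mu_{\alpha,\beta}$ of depth $0$ is trivial. The remaining morphism functors of depth one have terminal or empty target, so they are exponentiable.

(2): By (1), $u$ and $v$ are exponentiable, and hence so is $v\times u$. Base change along $v\times u$ therefore preserves the colimit defining the tensor product. It carries $\mu_{\alpha,\beta}$ to $\mu_{\alpha u,\beta v}$.

(3): A morphism functor of depth $k\ge n$ has a space as its target, so it is exponentiable by the case $d=0$ above. In depth $k<n$, the cells $\alpha$ and $\beta$ factor through $\D^{n-k-1}$, and (2) applies.
\end{proof}

\subsection{Test classes for exponentiable functors}

\begin{proposition}\label{badexp}
For every composite $W$ there is a functor $F\to W$ from a gaunt $\infty$-category which is not exponentiable, but such that $F_T\to T$ is exponentiable whenever $T\to W$ has no section.
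\end{proposition}

\begin{proof}
Write $W=W^k_{r+1,s+1}$. Let $F^0$ be the subcategory of $W^0_{r+1,s+1}\times\D^1$ with objects $x=(0,0)$, $y_0=(1,0)$, $y_1=(1,1)$ and $z=(2,1)$, and with
\begin{gather*}
F^0(x,y_0)=\partial\D^r,\qquad F^0(x,y_1)=\D^r,\qquad F^0(y_0,z)=\D^s,\qquad F^0(y_1,z)=\partial\D^s,\\
F^0(y_0,y_1)=\D^0,\qquad F^0(x,z)=\D^s\times\D^r .
\end{gather*}
Let $F=S^kF^0$, with its projection to $W$.

Each morphism functor of $F^0$ of depth one is an identity or has a disk as its target, so it is exponentiable. All maps $\mu$ of $F$ of depth less than $k$ are trivial. The only maps $\mu$ which can fail are thus those of $F^0$ for the objects $x,z$ and $c=1$, with $\alpha:\D^{r'}\to\D^r$ and $\beta:\D^{s'}\to\D^s$.

The fiber $F^0_1$ is $\D^1$, so the tensor product is a pushout. Thus $\mu_{\alpha,\beta}$ is the pushout-product of the inclusions
\[
\beta^{-1}(\partial\D^s)\subset\D^{s'}\qquad\text{and}\qquad\alpha^{-1}(\partial\D^r)\subset\D^{r'}.
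\]
If $\alpha$ or $\beta$ lands in the boundary, this is an equivalence. Otherwise $\alpha$ and $\beta$ both have sections, and then so does the corresponding functor $W^k_{r'+1,s'+1}\to W$. By Lemma \ref{mu}, $F\to W$ is therefore flat over every composite $W'\to W$ which has no section. Theorem \ref{conduche} gives the claim about $F_T$.

When $\alpha$ and $\beta$ are identities, $\mu_{\alpha,\beta}$ is the functor
\begin{equation}\label{Z}
Z:=(\D^s\times\partial\D^r)\amalg_{\partial\D^s\times\partial\D^r}(\partial\D^s\times\D^r)\longrightarrow\D^s\times\D^r .
\end{equation}
The space $\tau_0\partial\D^m$ is a sphere of dimension $m-1$. So $\tau_0Z$ is a join of two spheres, and is a sphere of dimension $r+s-1$. Since $\tau_0(\D^s\times\D^r)$ is contractible, \eqref{Z} is not an equivalence.
\end{proof}

\begin{remark}\label{weaker}
Take $r=s=1$ and $k=0$. The proof shows that $\mu_{\alpha,\beta}$ can fail only when $r',s'\geq1$. So $F\to\D^2\vee\D^2$ is a functor of gaunt $2$-categories which is flat over all whiskerings and is not exponentiable.
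\end{remark}

\begin{theorem}\label{testexp}
Let $1\le n\le\infty$. A class $\T$ detects exponentiability over $n$-categories if and only if every composite of dimension at most $n$ is a retract of a member of $\T$. For finite $n$, the simplex $\Or^N$ does so if and only if $N\ge2n$.
\end{theorem}

\begin{proof}
The condition is sufficient by Remark \ref{shapes} and Theorem \ref{conduche}, and necessary by Proposition \ref{badexp}. A composite of dimension at most $n$ has $k+a+b\le2n$, with equality for $W^0_{n,n}$. The last claim follows from Proposition \ref{retract}.
\end{proof}

\subsection{Gluing}
A \emph{gluing datum} over $W=W^k_{a,b}$ consists of functors $Y'\to\D^{k+a}$ and $Y''\to\D^{k+b}$ together with an identification of their base changes to $\D^k$. Both functors are exponentiable by Corollary \ref{disks}. By Lemmas \ref{push} and \ref{ends}, the pushout $Y\to W$ of the datum restricts to $Y'$ and $Y''$. Any exponentiable functor over $W$ extending the datum is flat over $W$, and so is equivalent to this pushout.

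\begin{theorem}\label{glue}
The pushout of every gluing datum over a composite $W$ is exponentiable if and only if $W$ is a whiskering.
\end{theorem}

\begin{proof}
Let $k>0$. By Lemma \ref{ends}, the mixed morphism functors of the pushout are pushouts of gluing data over $W^{k-1}_{a,b}$. Every datum over $W^{k-1}_{a,b}$ arises in this way from its suspension. By Corollary \ref{disks}(1) we may therefore assume $k=0$.

Suppose that $W$ is a whiskering. The morphism functors of depth one of $Y\to W$ have empty target or a disk as target, so they are exponentiable. A nontrivial $\mu_{\alpha,\beta}$ of depth $0$ has $x$ over $0$, $c=1$ and $z$ over $2$. The map $\mu_{\id,\id}$ is an equivalence because $Y$ is the pushout. The others are equivalences by Corollary \ref{disks}(2). So $Y\to W$ is exponentiable by Theorem \ref{conduche}.

Now let $W=W^0_{r+1,s+1}$ with $r,s\ge1$, and take the datum obtained by restricting $F^0$ to the two disks. By Lemma \ref{push}, the morphism functor of the pushout from $x$ to $z$ is \eqref{Z}. Suppose that the pushout is exponentiable. Then so is \eqref{Z}, by Theorem \ref{conduche}.

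Taking the fiber over an object of a disk preserves colimits, by Corollary \ref{disks}(1). It follows that \eqref{Z} is an equivalence over each of $\{i\}\times\D^r$ and $\D^s\times\{i\}$, for $i=0,1$. Thus it is an equivalence on objects, and on all morphism $\infty$-categories except possibly
\[
Z\big((0,0),(1,1)\big)\longrightarrow\D^{s-1}\times\D^{r-1}.
\]
The map $\mu_{\id,\id}$ of \eqref{Z} for $c=(0,1)$ is a section of this functor, and it is an equivalence by Theorem \ref{conduche}. Hence \eqref{Z} is an equivalence, contrary to the proof of Proposition \ref{badexp}.
\end{proof}

\begin{corollary}\label{noclass}
Let $2\le n\le\infty$. Consider the functor sending an $n$-category $X$ to the space of exponentiable functors of $n$-categories with target $X$. It is not represented by any large $\infty$-category, univalent or not.
\end{corollary}

\begin{proof}
A representable functor sends the pushout $\D^2\vee\D^2=\D^2\amalg_{\D^0}\D^2$ to a pullback. But Theorem \ref{glue} provides a gluing datum of gaunt $2$-categories with no exponentiable extension. By Corollary \ref{disks}(3), it does not matter whether exponentiability is understood in $n\Cat$ or in $\infty\Cat$.
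\end{proof}

We can now complete the proof of Theorem \ref{A}. We use the following result from the introduction of \cite{GH2}, stated there for cocartesian fibrations and transported here by a duality: \emph{a functor $Y\to X$ is a fibration if and only if it is exponentiable and $Y_{\D^m}\to\D^m$ is a fibration for every $\D^m\to X$.}

\begin{theorem}\label{flatfib}
A functor $p:Y\to X$ is a fibration if and only if it is a fibration over every disk and is flat over every whiskering.
\end{theorem}

\begin{proof}
Necessity follows from the quoted result. Conversely, let $W\to X$ be a whiskering. By flatness, $Y_W$ is the pushout of a gluing datum, so $Y_W\to W$ is exponentiable by Theorem \ref{glue}. It is a fibration over every disk, and hence a fibration by the quoted result. Theorem \ref{local} now shows that $p$ is a fibration.
\end{proof}

\end{document}
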